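\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\newenvironment{proof}
{\noindent{\em Proof:\ }}{\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]
{\medskip\noindent{\em Proof of {#1}:\ }}{\hfill$\Box$\par\medskip}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\def\R{\mathbb R}
\newcommand\dist{\partial}
\newcommand\ip[2]{\langle{#1},{#2}\rangle}

\begin{document}
\title{\bf The classification of the almost-bipartite\\
$Q$-polynomial distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be an almost-bipartite distance-regular graph of diameter
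$D\geq3$. We prove that $\Gamma$ is $Q$-polynomial precisely when it is a
polygon, a folded cube, or an Odd graph.
Lang and Terwilliger proved this for $D\geq4$, and for $D=3$ they left open a
two-parameter family of intersection arrays.
We show that this family yields no further graph.
\end{abstract}

%*****************************************************************************
\section{Introduction}
%*****************************************************************************

The purpose of this paper is to establish the classification below.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a distance-regular graph of diameter $D\geq3$ such that
$a_0=a_1=\cdots=a_{D-1}=0$ and $a_D\neq0$.
Then $\Gamma$ has the $Q$-polynomial property if and only if it is isomorphic
to one of the following graphs:
\begin{enumerate}
\item\label{i:cycle} the $(2D+1)$-gon;
\item\label{i:cube} the folded $(2D+1)$-cube;
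\item\label{i:odd} the Odd graph on a set with $2D+1$ elements.
\end{enumerate}
\end{theorem}

\noindent
With the help of a theorem of Miklavi\v{c} \cite{mikA1}, the hypothesis on the
intersection numbers can be weakened.

\begin{corollary}\label{cor:a2}
Let $\Gamma$ be a $Q$-polynomial distance-regular graph of diameter $D\geq3$
with $a_2=0$. Then $\Gamma$ is bipartite or is one of the graphs in Theorem
\ref{thm:main}(\ref{i:cycle})--(\ref{i:odd}).
\end{corollary}

\noindent
We make a few remarks on the history and the proof of Theorem \ref{thm:main}.

\begin{remark}\rm
For $D\geq4$ the theorem is due to Lang and Terwilliger \cite{lt}.
For $D=3$ they showed that the intersection array of any further example is
given by explicit formulae in two integers $\beta<-2$ and $\mu=c_2$; see
Theorem \ref{thm:lt} below and the survey \cite[Section 5.5.9]{dkt}.
Miklavi\v{c} \cite[Theorem 4.1]{mikGirth} excluded the case $\mu=1$.
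Our contribution is to exclude every pair $(\beta,\mu)$.
We mention that Zhou \cite{zhou} has recently characterized the same three
graphs of diameter 3 by a different condition, namely a lower bound on the
least eigenvalue.
\end{remark}

\begin{remark}\rm
The proof has two steps. A divisibility argument forces
$\mu=\beta^2+\beta-1$, and a positive semidefinite form then rules out this
value. Integrality of the valencies and multiplicities would not suffice on its
own. For example, $\beta=-3$ and $\mu=5$ give the array
$\{105,104,100;1,5,30\}$, with valencies $1,105,2184,7280$ and spectrum
$105^1\,15^{2639}\,(-5)^{6786}\,(-40)^{144}$.
\end{remark}

\begin{remark}\rm
The range $D\geq3$ is best possible. Every distance-regular graph of diameter 2
is $Q$-polynomial, and the Hoffman-Singleton graph has $D=2$, $a_1=0$ and
$a_2\neq0$.
\end{remark}

%*****************************************************************************
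\section{Preliminaries}
%*****************************************************************************

We fix our terminology and quote two results. See \cite{bcn} for background.

Let $\Gamma$ be a finite connected simple graph with vertex set $X$, distance
function $\dist$ and diameter $D$. For $x\in X$ write
$\Gamma_i(x):=\{y\in X:\dist(x,y)=i\}$ and $\Gamma(x):=\Gamma_1(x)$.
The graph $\Gamma$ is {\em distance-regular} if there are constants
$c_i,a_i,b_i$ $(0\leq i\leq D)$ such that, for every $x\in X$, each vertex of
$\Gamma_i(x)$ has exactly $c_i$, $a_i$, $b_i$ neighbors in $\Gamma_{i-1}(x)$,
$\Gamma_i(x)$, $\Gamma_{i+1}(x)$, respectively.
Assume this from now on. Then $\Gamma$ is regular of valency $k:=b_0$, we have
$c_i+a_i+b_i=k$, and
\begin{equation}\label{e:ki}
k_i:=|\Gamma_i(x)|=\frac{b_0b_1\cdots b_{i-1}}{c_1c_2\cdots c_i}
\qquad(0\leq i\leq D).
\end{equation}
The graph $\Gamma$ is bipartite exactly when all the $a_i$ vanish. It is called
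{\em almost-bipartite} when $a_D$ is the only one of them that is nonzero.

Let $A_i$ be the $01$-matrix, indexed by $X$, whose $(x,y)$ entry is 1 exactly
when $\dist(x,y)=i$, and put $A:=A_1$. The matrices $A_0,\ldots,A_D$ span the
{\em Bose-Mesner algebra} of $\Gamma$. The matrix $A$ has $D+1$ distinct
eigenvalues $\theta_0,\ldots,\theta_D$, called the {\em eigenvalues} of
$\Gamma$. We take $\theta_0=k$; this eigenvalue is the largest and has
multiplicity 1. Let $E_i$ be the orthogonal projection onto the eigenspace of
$\theta_i$. The graph $\Gamma$ is {\em $Q$-polynomial} if the eigenvalues can
be ordered so that each $E_i$ is obtained by applying a polynomial of degree
$i$ to the entries of $E_1$.

\begin{theorem}\label{thm:lt}
{\rm\cite[Theorem 1.1, Remarks 1.2, 1.4]{lt}}
The graphs in Theorem \ref{thm:main}(\ref{i:cycle})--(\ref{i:odd}) are
$Q$-polynomial. Let $\Gamma$ be any other almost-bipartite $Q$-polynomial
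distance-regular graph of diameter $D\geq3$, and put $\mu:=c_2$.
Then $D=3$, and there is an integer $\beta<-2$ such that
\begin{align*}
k&=1+(\beta^2-1)\bigl(\beta(\beta+2)-(\beta+1)\mu\bigr),\\
c_3&=-(\beta+1)\bigl(\beta^2+\beta-1-(\beta+1)\mu\bigr).
\end{align*}
The eigenvalues of $\Gamma$ are $\theta_0=k$ and
\begin{align*}
\theta_1&=(\beta+1)(\beta^2+\beta-1-\beta\mu),\\
\theta_2&=\beta^2+\beta-1-(\beta+1)\mu,\\
\theta_3&=1-\beta-\beta^2.
\end{align*}
\end{theorem}

\noindent
The second result is needed only for Corollary \ref{cor:a2}.

\begin{theorem}\label{thm:mik}
{\rm\cite[Theorem 6.3]{mikA1}}
Let $\Gamma$ be a $Q$-polynomial distance-regular graph with $D\geq3$,
$k\geq3$ and $a_1=0$. Then $\Gamma$ is bipartite, or $\Gamma$ is
almost-bipartite, or $a_i\neq0$ for $2\leq i\leq D$.
\end{theorem}

%*****************************************************************************
\section{Setup}
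%*****************************************************************************

We study a hypothetical counterexample to Theorem \ref{thm:main}.
The notation below is in force throughout Sections \ref{s:par} and \ref{s:res}.

\begin{notation}\label{n:gamma}
Let $\Gamma$ be an almost-bipartite $Q$-polynomial distance-regular graph of
diameter at least 3 that is not listed in Theorem \ref{thm:main}.
Thus $D=3$. With $\beta,\mu,\theta_0,\ldots,\theta_3$ as in Theorem
\ref{thm:lt}, put
\begin{equation}\label{e:tru}
t:=-\beta,\qquad r:=t^2-t-1,\qquad u:=r+(t-1)\mu.
\end{equation}
Let $m$ be the multiplicity of $\theta_1$.
\end{notation}

\noindent
The numbers $t,r,u$ are integers with
\begin{equation}\label{e:size}
t\geq3,\qquad u>r\geq5.
\end{equation}
We often use the identities
\begin{equation}\label{e:ids}
r+1=t(t-1),\qquad r+t=t^2-1,\qquad rt+1=(t-1)(t^2-1).
\end{equation}

%*****************************************************************************
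\section{Parameters}\label{s:par}
%*****************************************************************************

Here we express the intersection numbers, the eigenvalues and the multiplicity
$m$ in terms of $t,r,u$. We also single out a matrix in the Bose-Mesner
algebra.

\begin{lemma}\label{l:par}
We have
\begin{gather}
k=(t^2-1)u-rt=r^2+(rt+1)\mu,\label{e:k}\\
b_1=(t^2-1)(u-t+1),\qquad b_2=r(u+\mu),\qquad c_3=(t-1)u,\label{e:bc}\\
\theta_1=r-tu,\qquad\theta_2=u,\qquad\theta_3=-r.\label{e:th}
\end{gather}
\end{lemma}

\begin{proof}
Setting $\beta=-t$ in Theorem \ref{thm:lt} gives (\ref{e:th}) and the formulae
for $c_3$ and $b_1=k-1$. Now (\ref{e:k}) follows from (\ref{e:ids}).
Finally $b_2=k-\mu=r(r+t\mu)=r(u+\mu)$.
\end{proof}

\begin{lemma}\label{l:mult}
We have
\begin{equation}\label{e:mult}
m\,u(tu-2r)=(t^2-1)k(k-u).
\end{equation}
\end{lemma}

\begin{proof}
A closed walk of length at most 5 stays within distance 2 of its initial
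vertex. Since $a_1=a_2=0$, each step changes the distance to that vertex by
exactly 1, so the length is even. Hence $A$, $A^3$ and $A^5$ have trace zero.
Therefore $p(A)$ has trace zero, where
$p(\lambda):=\lambda(\lambda^2-u^2)(\lambda^2-r^2)$.
As $p$ vanishes at $\theta_2$ and $\theta_3$, this says
$p(k)+m\,p(\theta_1)=0$.

Put $P:=((t-1)u-r)((t+1)u-r)$. By (\ref{e:k}) and (\ref{e:th}),
\begin{align*}
k^2-u^2&=t(tu-r)(k-u),& k^2-r^2&=(t^2-1)P,\\
\theta_1^2-u^2&=P,& \theta_1^2-r^2&=tu(tu-2r).
\end{align*}
Thus
\[
0=p(k)+m\,p(\theta_1)
=t(tu-r)P\,\Bigl((t^2-1)k(k-u)-m\,u(tu-2r)\Bigr).
\]
The factor $t(tu-r)P$ is positive by (\ref{e:size}), and (\ref{e:mult})
follows.
\end{proof}

\begin{lemma}\label{l:psd}
The matrix
\begin{equation}\label{e:G}
G:=(r+1)I-(t-1)A+A_2
\end{equation}
is positive semidefinite.
\end{lemma}

\begin{proof}
Since $a_1=0$ we have $A^2=kI+\mu A_2$. By (\ref{e:tru}) and (\ref{e:k}) we
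have $u-r=(t-1)\mu$ and $k-ur=(r+1)\mu$. Hence $\mu G=(A-uI)(A+rI)$.
The polynomial $(\lambda-u)(\lambda+r)$ vanishes at $\theta_2$ and $\theta_3$.
It is positive at $\theta_0$ and $\theta_1$, because $\theta_0>\theta_2=u$ and
$\theta_1=r-tu<-r$.
\end{proof}

%*****************************************************************************
\section{Restrictions}\label{s:res}
%*****************************************************************************

We derive two restrictions on $\mu$. The first is arithmetic and states that
$\mu=r$. To obtain it we remove the common factor of $r$ and $\mu$. Put
\begin{equation}\label{e:red}
d:=\gcd(r,\mu),\quad \rho:=\frac rd,\quad \nu:=\frac\mu d,\quad
v:=\rho+(t-1)\nu,\quad w:=tv-2\rho.
\end{equation}
These are positive integers, with $u=dv$ and $tu-2r=dw$.
Dividing (\ref{e:mult}) by $d^2$ and using (\ref{e:k}), we get
\begin{equation}\label{e:mred}
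m\,vw=(t^2-1)\bigl((t^2-1)v-t\rho\bigr)\bigl((t^2-2)v-t\rho\bigr).
\end{equation}

\begin{lemma}\label{l:coprime}
The following hold.
\begin{enumerate}
\item\label{i:c1} Both $d$ and $\rho$ are coprime to $t(t-1)$. In particular,
they are odd.
\item\label{i:c2} The integer $v$ is coprime to each of $\rho$, $\nu$, $t-1$.
\item\label{i:c3} We have $\gcd(w,t-1)=1$ and $\gcd(w,v)=\gcd(2,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (\ref{i:c1}) holds since $d\rho=t(t-1)-1$.
Thus $\rho$ is coprime to $(t-1)\nu$, and $v$ is the sum of these two numbers.
This gives (\ref{i:c2}).
For (\ref{i:c3}), note that $w\equiv-\rho\pmod{t-1}$ and
$w\equiv-2\rho\pmod v$.
\end{proof}

\noindent
The next proof uses the integrality of $k_3$, which is the condition that
Miklavi\v{c} \cite{mikGirth} used for $\mu=1$.

\begin{lemma}\label{l:vdiv}
The integer $v$ divides $t(t+1)$.
\end{lemma}

\begin{proof}
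Reducing (\ref{e:mred}) modulo $v$ shows that $v$ divides $(t^2-1)t^2\rho^2$.
By Lemma \ref{l:coprime}(\ref{i:c2}), $v$ divides $t^2(t+1)$.

By (\ref{e:ki}) we have $k_3\,\mu c_3=kb_1b_2$. Evaluate this using Lemma
\ref{l:par} and cancel $d^2(t-1)$ to get
\[
k_3\,\nu v=d(t+1)\rho\,\bigl((t^2-1)v-t\rho\bigr)(dv-t+1)(v+\nu).
\]
Reducing modulo $v$ shows that $v$ divides $dt(t^2-1)\rho^2\nu$.
By Lemma \ref{l:coprime}(\ref{i:c2}) again, $v$ divides $dt(t+1)$.

Since $\gcd(d,t)=1$, the greatest common divisor of $t^2(t+1)$ and $dt(t+1)$ is
$t(t+1)$.
\end{proof}

\noindent
By Lemma \ref{l:vdiv} we may define positive integers
\[
e:=\frac{t(t+1)}v,\qquad \ell:=e\nu.
\]
From (\ref{e:red}) we obtain
\begin{equation}\label{e:ew}
e\rho=t(t+1)-(t-1)\ell,\qquad ew=t(t+1)(t-2)+2(t-1)\ell.
\end{equation}

\begin{lemma}\label{l:xi}
The number
\begin{equation}\label{e:xi}
\xi:=\frac{(t+2)\,\ell\,(t+1-\ell)}{t(t+1)(t-2)+2(t-1)\ell}
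\end{equation}
is an integer.
\end{lemma}

\begin{proof}
Put $N:=(t+2)\nu(t+1-\ell)$. By (\ref{e:ew}) we have $\xi=N/w$, so we must show
that $w$ divides $N$. By (\ref{e:red}),
\begin{align*}
(t^2-1)v-t\rho&=tw+(t-1)(\rho-\nu),\\
(t^2-2)v-t\rho&=(t+1)w-(t-1)(t+2)\nu.
\end{align*}
Substitute these into (\ref{e:mred}) and reduce modulo $w$. Since $w$ is
coprime to $t-1$, we see that $w$ divides $(t+2)\nu(t+1)(\rho-\nu)$.
Using $v\ell=t(t+1)\nu$ we have
\begin{equation}\label{e:key}
(t+1)(\rho-\nu)=(t+1)(v-t\nu)=v(t+1-\ell).
\end{equation}
Therefore $w$ divides $vN$.

If $v$ is odd, then $\gcd(w,v)=1$ by Lemma \ref{l:coprime}(\ref{i:c3}), and we
are done. Suppose that $v$ is even. Then $t$ is even, as $v$ is coprime to
$t-1$. Since $\rho$ is odd, $w=tv-2\rho\equiv2\pmod4$. Hence $w/2$ is odd, and
it is coprime to $v$ by Lemma \ref{l:coprime}(\ref{i:c3}). So $w/2$ divides
$N$. Also $N$ is even, because $t+2$ is. Thus $w$ divides $N$.
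\end{proof}

\begin{lemma}\label{l:mu=r}
We have $\mu=r$.
\end{lemma}

\begin{proof}
It is enough to show $\rho=\nu$.
If $t=3$, then $v=\rho+2\nu$ is odd and divides 12 by Lemma \ref{l:vdiv}.
Hence $v=3$ and $\rho=\nu=1$.

Let $t\geq4$. Since $e\rho>0$ and $(t-1)(t+3)>t(t+1)$, the first equation in
(\ref{e:ew}) gives $1\leq\ell\leq t+2$.

Suppose $\ell\leq t$. Then $\xi>0$. We have
$4t(t-2)-(t+1)(t+2)=3t^2-11t-2>0$, and so
\[
(t+2)\,\ell\,(t+1-\ell)\leq\frac{(t+2)(t+1)^2}4<t(t+1)(t-2).
\]
Thus $0<\xi<1$, contrary to Lemma \ref{l:xi}.

Suppose $\ell=t+2$. Then the numerator in (\ref{e:xi}) is $-(t+2)^2$, while the
denominator exceeds $2(t-1)(t+2)\geq(t+2)^2$.
Thus $-1<\xi<0$, again contrary to Lemma \ref{l:xi}.

Therefore $\ell=t+1$, and (\ref{e:key}) gives $\rho=\nu$.
\end{proof}

\noindent
Our second restriction is an inequality, and its proof does not depend on the
first. Gram matrices of subgraphs $K_{2,\mu}$ are a known tool for bounding
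$\mu$; see \cite[Proposition 4.4.6]{bcn} and \cite{kq,qjk}.
We sharpen this tool by first projecting away a vertex of the subgraph
together with all of its neighbors in $\Gamma$.

For $f,g\in\R^X$ define $\ip fg:=f^{\mathsf T}Gg$, with $G$ as in (\ref{e:G}).
This form is positive semidefinite by Lemma \ref{l:psd}.
For $y\in X$ let $\hat y\in\R^X$ be the corresponding standard basis vector.
Then
\begin{equation}\label{e:ip}
\ip{\hat y}{\hat z}=G_{yz}=
\begin{cases}
r+1&\text{if }\dist(y,z)=0,\\
1-t&\text{if }\dist(y,z)=1,\\
1&\text{if }\dist(y,z)=2,\\
0&\text{if }\dist(y,z)=3.
\end{cases}
\end{equation}

\begin{definition}\label{d:f}\rm
Choose $x\in X$, and put
\[
g:=\frac1{t^2-1}\Bigl(rt\,\hat x+\sum_{z\in\Gamma(x)}\hat z\Bigr),
\qquad
\varepsilon:=\frac{rt-(t-1)\mu}{t^2-1}.
\]
For $y\in\Gamma_2(x)$ put
\[
h_y:=r\hat y+(t-1)\sum_{z\in\Gamma(x)\cap\Gamma(y)}\hat z,
\qquad f_y:=h_y-g.
\]
\end{definition}

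\begin{lemma}\label{l:orth}
Let $y\in\Gamma_2(x)$. Then $\ip{f_y}{\hat x}=0$, and $\ip{f_y}{\hat z}=0$ for
all $z\in\Gamma(x)$.
\end{lemma}

\begin{proof}
By (\ref{e:ids}), (\ref{e:k}) and (\ref{e:ip}),
\[
\ip g{\hat x}=\frac{rt(r+1)-(t-1)k}{t^2-1}=rt-(t-1)u=r-(t-1)^2\mu
=\ip{h_y}{\hat x}.
\]
Now let $z\in\Gamma(x)$. Distinct neighbors of $x$ are at distance 2, so
\[
\ip g{\hat z}=\frac{-rt(t-1)+r+k}{t^2-1}=u-r=(t-1)\mu.
\]
Since $a_2=0$, the distance $\dist(y,z)$ is 1 or 3. If it is 1, then
\[
\ip{h_y}{\hat z}=-r(t-1)+(t-1)(r+\mu)=(t-1)\mu.
\]
If it is 3, then $\ip{h_y}{\hat z}=(t-1)\mu$ directly from (\ref{e:ip}).
In both cases $\ip{f_y}{\hat z}=0$.
\end{proof}

\begin{lemma}\label{l:gram}
Let $y,y'\in\Gamma_2(x)$, and put
$\gamma:=|\Gamma(x)\cap\Gamma(y)\cap\Gamma(y')|$. Then
\begin{equation}\label{e:gram}
\ip{f_y}{f_{y'}}=r\bigl(rG_{yy'}-(t-1)^2\gamma-\varepsilon\bigr).
\end{equation}
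In particular, $\ip{f_y}{f_y}=r^2t\varepsilon$.
\end{lemma}

\begin{proof}
The vector $f_{y'}-r\hat y'$ is supported on $\{x\}\cup\Gamma(x)$.
So Lemma \ref{l:orth} gives $\ip{f_y}{f_{y'}}=r\ip{f_y}{\hat y'}$.
Exactly $\mu$ vertices of $\Gamma(x)$ are adjacent to $y'$, and the others are
at distance 3 from $y'$. Hence $\ip g{\hat y'}=\varepsilon$ and
$\ip{h_y}{\hat y'}=rG_{yy'}-(t-1)^2\gamma$. This proves (\ref{e:gram}).
For $y=y'$ we have $G_{yy}=t(t-1)$ and $\gamma=\mu$, so by (\ref{e:ids}),
\[
rG_{yy}-(t-1)^2\gamma-\varepsilon=(t-1)(t^2-1)\varepsilon-\varepsilon
=rt\varepsilon.
\]
The last assertion follows.
\end{proof}

\begin{lemma}\label{l:ineq}
If $\mu\geq2$, then
\begin{equation}\label{e:ineq}
\bigl(rt-(t-1)\mu\bigr)(rt-\mu+2)\geq(\mu-2)(t^2-1)(t^2-3t+3).
\end{equation}
\end{lemma}

\begin{proof}
Choose distinct $z,z'\in\Gamma(x)$, and let $Y$ be the set of their common
neighbors other than $x$. Since $\Gamma$ has no triangles, we have $|Y|=\mu-1$
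and $Y\subseteq\Gamma_2(x)$, and any two distinct $y,y'\in Y$ are at distance 2.
For such $y,y'$ the set $\Gamma(x)\cap\Gamma(y)\cap\Gamma(y')$ contains $z$ and
$z'$. Thus (\ref{e:gram}) gives
\[
\ip{f_y}{f_{y'}}\leq r\bigl(r-2(t-1)^2-\varepsilon\bigr)
=-r(t^2-3t+3+\varepsilon).
\]
Put $f:=\sum_{y\in Y}f_y$. By Lemmas \ref{l:psd} and \ref{l:gram},
\[
0\leq\ip ff\leq
r(\mu-1)\Bigl(rt\varepsilon-(\mu-2)(t^2-3t+3+\varepsilon)\Bigr).
\]
Therefore $(rt-\mu+2)\varepsilon\geq(\mu-2)(t^2-3t+3)$.
Multiplying by $t^2-1$ gives (\ref{e:ineq}).
\end{proof}

%*****************************************************************************
\section{Proof}
%*****************************************************************************

It remains to show that the two restrictions are incompatible, and to deduce
the corollary.

\begin{proofof}{Theorem \ref{thm:main}}
The graphs (\ref{i:cycle})--(\ref{i:odd}) are $Q$-polynomial by Theorem
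\ref{thm:lt}. Suppose that $\Gamma$ is $Q$-polynomial and is not one of them.
Then Notation \ref{n:gamma} applies. By Lemma \ref{l:mu=r} and (\ref{e:size}) we
have $\mu=r\geq5$, so (\ref{e:ineq}) holds. The two factors on its left-hand
side are
\[
rt-(t-1)r=r,\qquad rt-r+2=t^3-2t^2+3=(t+1)(t^2-3t+3).
\]
Cancelling the positive number $(t+1)(t^2-3t+3)$ in (\ref{e:ineq}), we get
\[
r\geq(r-2)(t-1)\geq2(r-2).
\]
Hence $r\leq4$, which contradicts (\ref{e:size}).
\end{proofof}

\begin{proofof}{Corollary \ref{cor:a2}}
Assume that $\Gamma$ is not bipartite. If $k=2$ then $\Gamma$ is the
$(2D+1)$-gon, so let $k\geq3$.

We claim $a_1=0$. Take a path $x_0,x_1,x_2,x_3$ with $\dist(x_0,x_3)=3$, and
suppose that $x_1$ and $x_2$ have a common neighbor $z$.
Then $\dist(x_0,z)\leq2$. Equality is impossible, since $a_2=0$ and $z$ is
adjacent to $x_2\in\Gamma_2(x_0)$. So $\dist(x_0,z)\leq1$, and by symmetry
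$\dist(x_3,z)\leq1$. This contradicts $\dist(x_0,x_3)=3$ and proves the claim.

Now $\Gamma$ is almost-bipartite by Theorem \ref{thm:mik}, and Theorem
\ref{thm:main} applies.
\end{proofof}

%*****************************************************************************
% Bibliography
%*****************************************************************************

\end{document}
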